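\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\om{\omega}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\D{\Delta}
\def\tq{\tilde q}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\allowdisplaybreaks

\title{Bifurcation of the mass threshold and instability of Kerr black holes for scalar and vector fields of every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Klein--Gordon and Proca equations with mass $\mu>0$ outside a rotating Kerr black hole, which may be extremal. We prove that for every such black hole and every $\mu$, both equations have infinitely many exponentially growing solutions of finite energy. Such solutions had been constructed rigorously for the scalar field, on sub-extremal black holes, and for an open set of masses exceeding the angular velocity $\Om$ of the horizon. Our modes bifurcate from the frequency $\om=\mu$, an internal threshold of the continuous spectrum. For a fixed azimuthal number $m$ and a fixed angular family, we find all quasi-bound frequencies near this threshold. They form a hydrogen-like sequence, which consists of unstable eigenvalues if $\mu<m\Om$ and of resonances if $\mu>m\Om$. For light fields we also prove Detweiler's law for the growth rates, with the corrected constant, and its counterpart for the dominant vector modes.
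\end{abstract}

\section{Introduction}

\paragraph{Physical context and motivation.}
A bosonic wave with frequency $\om$ and azimuthal number $m$ is amplified by a rotating black hole when $0<\om<m\Om$, where $\Om$ is the angular velocity of the horizon. If a mirror sends the wave back, the amplification repeats and the field grows exponentially \cite{PT}. Damour, Deruelle and Ruffini \cite{DDR} noticed that a mass $\mu$ of the field can replace the mirror. Growth rates were then obtained by formal asymptotic methods, for heavy scalar fields by Zouros and Eardley \cite{ZE} and for light ones by Detweiler \cite{De}. Later formal and numerical work covers scalar and vector fields in great detail \cite{Do07}, \cite{Pa}, \cite{BLT}, \cite{Do18}, \cite{BCST}. It leads to the expectation that every rotating Kerr black hole is unstable for every $\mu>0$. The case $\mu<\Om$ matters most in applications, since it underlies the use of black hole spins in the search for axions and dark photons \cite{Ar}, \cite{BCP}.

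\paragraph{Mathematical context.}
For $\mu=0$ the scalar equation has no growing modes \cite{Wh}, \cite{TdC}, and on sub-extremal black holes its solutions decay \cite{DRS}. For fixed $m$ there are no growing scalar modes if $\mu$ is large enough \cite{Be}. The first rigorous construction of a superradiant instability, and the work closest to ours, is due to Shlapentokh-Rothman \cite{SR}. For each rotating sub-extremal black hole he found an open family of masses with growing scalar modes. He first chooses $\mu$ so that there is a bound state with the real frequency $\om=m\Om$, and then perturbs $\mu$ and $\om$. A bound state requires $|\om|<\mu$, so these masses exceed $\Om$, and they lie near special values. Related results concern hairy black holes \cite{CS}, short-range potentials \cite{Mo} and a non-zero cosmological constant \cite{Dold}, \cite{BH}. As far as we know, instability for all masses has remained unproved. We also know of no proof for light fields, for extremal black holes or for the Proca field, and of no proof of the formulae for the growth rates.

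Our approach comes from a different subject. Borisov, Zezyulin and Znojil \cite{BZZ} studied internal thresholds in the essential spectrum of a waveguide-type operator under small localized non-Hermitian perturbations. They use the local parameter $k$ at the threshold, separate an explicit singular dependence on $k$ from a regular remainder, and obtain a finite-dimensional equation, which they solve by Rouch\'e's theorem. The channels that are already open at the threshold then decide whether a root is an eigenvalue or a resonance.

\paragraph{Model and results.}
We carry this scheme over to the Kerr problem. The channel leading into the horizon is open at all frequencies, while the channel leading to infinity opens at $\om=\mu$. Thus $\mu$ is an internal threshold, and the black hole acts on the distant field as a localized source of gain or loss. The theorems of \cite{BZZ} do not apply, because this perturbation is not small and gravity adds a Coulomb tail. We show that the scheme nevertheless works if the singular factor $1/k$ is replaced by $e^{2\pi\iu Z/k}$, where $Z$ is the strength of the tail. The threshold then emits infinitely many frequencies, and the flux through the horizon determines the half-plane in which they lie. Since the inequality $m\Om>\mu$ can always be achieved by the choice of $m$, every mass is unstable.

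\paragraph{Applications to specific models.}
The method treats scalar and vector fields at once. For light fields it gives the growth rates of all levels in a family, uniformly in the level. For a black hole of mass $M$ and angular momentum $aM$, the leading scalar and vector rates are asymptotic to $\frac{1}{48}aM^7\mu^9$ and $2aM^5\mu^7$.

\paragraph{Organization of the paper.}
Section~\ref{s2} sets up the problem and states the theorems, and Section~\ref{s3} illustrates them. In Section~\ref{s4} we derive a scalar equation for the frequencies. We solve it near the threshold in Section~\ref{s5} and for light fields in Section~\ref{s6}.

\section{Problem and results}\label{s2}

\subsection{Problem}

Let $0<a\leqslant M$; negative $a$ is reduced to this case by a reflection. We put
\begin{gather*}
\D:=r^2-2Mr+a^2,\qquad \Sigma:=r^2+a^2\cos^2\theta,\\
r_\pm:=M\pm\sqrt{M^2-a^2},\qquad d:=r_+-r_-,\qquad \Om:=\frac{a}{2Mr_+}.
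\end{gather*}
The exterior of the black hole is the set $t\in\mathbb{R}$, $r>r_+$, $(\theta,\varphi)\in\mathbb{S}^2$ with the metric
\begin{equation*}
\mathrm{g}=-\frac{\D}{\Sigma}(\mathrm{d}t-a\sin^2\theta\di\varphi)^2+\frac{\Sigma}{\D}\di r^2+\Sigma\di\theta^2
+\frac{\sin^2\theta}{\Sigma}\big((r^2+a^2)\di\varphi-a\di t\big)^2 .
\end{equation*}
It extends smoothly to the future horizon $r=r_+$ in the coordinates $(t_*,r,\theta,\varphi_*)$, where
\begin{equation*}
t_*:=t+\int_{4M}^r\frac{r^2+a^2}{\D}\di r,\qquad \varphi_*:=\varphi+\int_{4M}^r\frac{a}{\D}\di r .
\end{equation*}
For $\mu>0$ we study the Klein--Gordon and Proca equations
\begin{equation}\label{eqs}
\nabla_{\mathsf a}\nabla^{\mathsf a}\Phi=\mu^2\Phi,\qquad
\nabla_{\mathsf a}(\nabla^{\mathsf a}A^{\mathsf b}-\nabla^{\mathsf b}A^{\mathsf a})=\mu^2A^{\mathsf b}.
\end{equation}
A \emph{growing mode} is a non-zero solution with three properties: its time dependence is $e^{-\iu\om t}$ with $\IM\om>0$; it is smooth up to the future horizon; and for fixed $t$ it decays exponentially, with all derivatives, as $r\to\infty$. Consider a spacelike slice that crosses the future horizon and has $t=\mathrm{const}$ for large $r$. On such a slice a growing mode has finite energy, and this energy grows exponentially under time translations.

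Both equations separate. For $m\in\mathbb{Z}$ let
\begin{equation*}
\Phi=e^{-\iu\om t}R(r)Y,\qquad Y=e^{\iu m\varphi}S(\theta),\qquad K(r):=(r^2+a^2)\om-am,\qquad k^2:=\mu^2-\om^2 .
\end{equation*}
In both cases the radial equation has the form
\begin{equation}\label{rad}
q(pR')'+\Big(\frac{K^2}{\D}-\mu^2r^2-U\Big)R=0,\qquad p:=\frac{\D}{q}.
\end{equation}

\emph{Scalar field.} The function $\Phi$ solves the Klein--Gordon equation if, for some $\lambda$,
\begin{equation}\label{angS}
-\D_{\mathbb{S}^2}Y+a^2k^2\cos^2\theta\,Y=\lambda Y
\end{equation}
and (\ref{rad}) holds with $q=1$, $U=\lambda+a^2\om^2-2am\om$; see, for instance, \cite{SR}.

\emph{Vector field.} We use the following result of Frolov, Krtou\v{s}, Kubiz\v{n}\'ak and Santos \cite{FKKS}, which is based on an ansatz of Lunin \cite{Lu}; see also \cite{Do18}. Given $\beta\ne0$, let
\begin{gather*}
q:=1+\beta^2r^2,\qquad \tq:=1-\beta^2a^2\cos^2\theta,\qquad \sigma:=\om+a\beta^2(m-a\om),\\
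\mathrm{h}:=-r\di r\wedge(\mathrm{d}t-a\sin^2\theta\di\varphi)+a\cos\theta\sin\theta\di\theta\wedge\big((r^2+a^2)\di\varphi-a\di t\big).
\end{gather*}
Suppose that $q\tq\ne0$, that
\begin{equation}\label{angP}
\mathcal{T}Y:=-\operatorname{div}_{\mathbb{S}^2}\frac{\nabla Y}{\tq}
+\Big(\frac{a^2\om^2\sin^2\theta-2am\om}{\tq}+\frac{\sigma(2-\tq)}{\beta\tq^2}-\frac{\mu^2}{\beta^2}\Big)Y=0,
\end{equation}
and that (\ref{rad}) holds with this $q$ and with
\begin{equation*}
U=\frac{\mu^2}{\beta^2}-\frac{\sigma(2-q)}{\beta q}.
\end{equation*}
Then the field $A$ defined by
\begin{equation}\label{A}
(\mathrm{g}_{\mathsf{ab}}+\iu\beta\,\mathrm{h}_{\mathsf{ab}})A^{\mathsf b}=\partial_{\mathsf a}\Phi
\end{equation}
solves the Proca equation.

We have $\det(1+\iu\beta\,\mathrm{g}^{-1}\mathrm{h})=q\tq$. The form $\mathrm{h}$ has the same expression in the coordinates $(t_*,r,\theta,\varphi_*)$, and so it is smooth on the horizon and on the axis. Hence $A$ inherits smoothness and exponential decay from $\Phi$, and $A\not\equiv0$ if $\Phi$ is not constant.

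The next two lemmata are proved in Section~\ref{s41}. We write $s:=\om/\mu$.

\begin{lemma}\label{lmAng}
{\rm (i)} Let $\ell\geqslant|m|$ be an integer. There is a holomorphic function $\lambda=\ell(\ell+1)+O(k^2)$ of small $k^2$, real for real $k^2$, for which (\ref{angS}) has a non-zero smooth solution $Y=e^{\iu m\varphi}S(\theta)$.

{\rm (ii)} Let $\mu_0\geqslant0$ and $m>2a\mu_0$. There is a function $b(\mu,s)$, holomorphic near $(\mu_0,1)$ and real for real arguments, with $b(\mu,1)=m-a\mu$ and the following property. For $\beta=-\mu/b$ we have $\tq\neq0$, and (\ref{angP}) has a non-zero smooth solution $Y=e^{\iu m\varphi}S(\theta)$.
\end{lemma}

We call (\ref{rad}) with these separation constants the \emph{scalar family} $(\ell,m)$ and the \emph{vector family} $m$. For both we always assume that
\begin{equation}\label{nondeg}
a<M\qquad\text{or}\qquad \mu\ne m\Om .
\end{equation}
For real $\om$ the coefficients in (\ref{rad}) are real. Therefore the flux
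\begin{equation*}
J[R]:=p\IM(\overline{R}R')
\end{equation*}
of a solution is constant on each real interval not containing $r_\pm$. We denote
\begin{equation*}
K_+:=K(r_+)=2Mr_+(\om-m\Om),\qquad \Theta(r):=\int_{4M}^r\frac{K}{\D}\di r .
\end{equation*}

\begin{lemma}\label{lmHor}
For $\om$ near $\mu$, each family has a solution
\begin{equation*}
R_H=e^{-\iu\Theta}H,\qquad H\in C^\infty[r_+,\infty),\qquad H(r_+)=1,
\end{equation*}
holomorphic in $\om$. If $\IM\om>0$, every solution for which $e^{\iu\Theta}R$ is bounded near $r_+$ is a multiple of $R_H$. For real $\om$ and $r>r_+$,
\begin{equation}\label{fluxH}
J[R_H]=-\frac{K_+}{q(r_+)} .
\end{equation}
If $m\geqslant1$, then $R_H$ is also holomorphic in $(\mu,s)$ near $(0,1)$.
\end{lemma}

We let $\om$ range over a small slit disc
\begin{equation*}
\mathcal{D}:=\{\om:\ |\om-\mu|<\e_0\}\setminus[\mu,\mu+\e_0)
\end{equation*}
and fix $k$ by the condition $\RE k>0$. We call $\om$ a \emph{quasi-bound frequency} if $R_H$ decays exponentially as $r\to\infty$. For $R=R_H$ we have $\Phi=e^{-\iu\om t_*+\iu m\varphi_*}H(r)S(\theta)$. Thus the growing modes of a family correspond exactly to its quasi-bound frequencies with $\IM\om>0$. We call these \emph{unstable eigenvalues}, and those with $\IM\om<0$ \emph{resonances}.

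\subsection{Main results}

We introduce the quantities
\begin{equation*}
Z:=M(2\om^2-\mu^2),\qquad \nu:=\frac{Z}{k},\qquad \alpha:=M\mu,\qquad \chi:=\frac{a}{M}.
\end{equation*}
In the first three theorems $M$, $a$, $\mu$ and a scalar or vector family are fixed, and none of the parameters is assumed to be small. The first theorem separates the singular and the regular dependence on the frequency.

\begin{theorem}\label{th1}
If $\e_0$ is small enough, there are a constant $\delta_0\in\mathbb{C}$ and a holomorphic function $\delta(\om)=\delta_0+O(|\om-\mu|)$ on $\mathcal{D}$ such that $\om\in\mathcal{D}$ is a quasi-bound frequency if and only if
\begin{equation}\label{quant}
\nu-\delta(\om)\in\mathbb{Z}.
\end{equation}
Moreover,
\begin{equation}\label{sign}
\sgn\IM\delta_0=\sgn(m\Om-\mu),\qquad \sgn\IM\delta(\om)=\sgn(m\Om-\om)\quad\text{for real }\om\in\mathcal{D}.
\end{equation}
\end{theorem}

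The second theorem describes the roots of (\ref{quant}).

\begin{theorem}\label{th2}
There is a sequence of distinct quasi-bound frequencies $\om_n$, $n\geqslant n_0$, which contains all quasi-bound frequencies sufficiently close to $\mu$. As $n\to\infty$,
\begin{equation}\label{asym}
\om_n=\mu-\frac{M^2\mu^3}{2(n+\delta_0)^2}+O(n^{-4}),\qquad
\IM\om_n=\frac{M^2\mu^3\IM\delta_0}{n^3}+O(n^{-4}).
\end{equation}
\end{theorem}

The third theorem identifies their nature and is our central result.

\begin{theorem}\label{th3}
For all large $n$, the frequency $\om_n$ is an unstable eigenvalue if $\mu\leqslant m\Om$, and a resonance if $\mu>m\Om$.

In particular, for all $0<a\leqslant M$, all $\mu>0$ and every integer $m>\mu/\Om$, each of the equations (\ref{eqs}) has infinitely many linearly independent growing modes with azimuthal number $m$.
\end{theorem}

The last theorem concerns light fields. We put $j=l=\ell$ for the scalar family $(\ell,m)$, and $j=m$, $l=m-1$ for the vector family $m$.

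\begin{theorem}\label{th4}
Fix $0<a\leqslant M$ and a family with $m\geqslant1$. For all sufficiently small $\mu$ and every integer $n\geqslant l+1$ there is a growing mode whose frequency satisfies
\begin{align}
\mu-\RE\om&=\frac{\mu\alpha^2}{2n^2}\big(1+o(1)\big),\label{light1}\\
\IM\om&=\mu\,m\chi\,\alpha^{2l+2j+4}\,
\frac{2^{2l+2j+1}(n+l)!}{n^{2l+4}(n-l-1)!}
\Big(\frac{l!}{(2j)!\,(2l+1)!}\Big)^2
\prod_{i=1}^{j}\big(i^2(1-\chi^2)+m^2\chi^2\big)\big(1+o(1)\big).\label{light2}
\end{align}
The terms $o(1)$ tend to zero as $\mu\to0$, uniformly in $n$.
\end{theorem}

\subsection{Discussion of the results}

Theorem~\ref{th3} is sharp in the following sense: unstable eigenvalues of a family accumulate at the threshold if and only if $\mu\leqslant m\Om$. The modes in \cite{SR} have $\mu>m\Om$, so the two constructions work on opposite sides of this inequality. We do not describe all growing modes. In particular, for the Proca field we treat one polarization. We make no claim about nonlinear instability.

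Equation (\ref{quant}) is the Bohr--Rydberg rule with a complex quantum defect $\delta$, a notion familiar in atomic physics \cite{Se}. A direct derivation has to deal with a turning point that escapes to infinity as $k\to0$. We avoid it by passing to \emph{negative} $r$, where the Coulomb tail is repulsive. The solution decaying as $r\to-\infty$ has a limit at the threshold. We continue it to positive $r$ through the upper and through the lower half-plane. The solution decaying as $r\to+\infty$ is an exact combination of these two continuations, with coefficients $e^{-\iu\pi\nu}$ and $-e^{\iu\pi\nu}$. The use of Stokes phenomena and monodromy in the complex $r$-plane has precedents in black hole physics \cite{MN}, \cite{CLMR}.

One must also show that $\delta_0$ is finite, that is, that a threshold wave regular at the horizon is neither purely outgoing nor purely incoming at infinity. This is a threshold analogue of mode stability \cite{Wh}, \cite{TdC}. We prove it by following the flux through both horizons.

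Formula (\ref{light2}) agrees with the result of the matched asymptotic calculation in \cite{BCST}. What is new is its proof, including the uniformity in $n$.

\section{Examples}\label{s3}

\subsection{Light fields}

For the scalar family $\ell=m=1$ with $n=2$, and for the vector family $m=1$ with $n=1$, Theorem~\ref{th4} gives respectively
\begin{equation*}
\IM\om=\frac{\chi\mu\alpha^8}{48}\big(1+o(1)\big),\qquad \IM\om=2\chi\mu\alpha^6\big(1+o(1)\big).
\end{equation*}
The scalar constant in \cite{De} is $1/24$. The theorem confirms the value $1/48$ found in later formal calculations \cite{Pa}, \cite{BCST}.

\subsection{Slowly rotating and extremal black holes}

Since $r_+\leqslant 2M$, Theorem~\ref{th3} applies whenever $m>4M^2\mu/a$. Hence a field of any given mass is destabilized by an arbitrarily slow rotation. For $a=M$ we have $\Om=1/(2M)$, and all azimuthal numbers $m>2M\mu$ are unstable.

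\section{Continuation to the threshold}\label{s4}

This section contains the proof of Theorem~\ref{th1}.

\subsection{Auxiliary lemmata}\label{s41}

We use the following classical fact \cite[Ch.~7, \S2]{Ol}. Let the coefficients of $y''+a_1(z)y'+a_0(z)y=0$ be holomorphic at $z=\infty$, and let the roots $\kappa_1$, $\kappa_2$ of $\kappa^2+a_1(\infty)\kappa+a_0(\infty)$ be distinct. Fix a value of $\arg(\kappa_2-\kappa_1)$. Then there is a unique solution with the expansion
\begin{equation}\label{irr}
y\sim e^{\kappa_1z}z^{\varrho}\Big(1+\sum_{i\geqslant1}c_iz^{-i}\Big),\qquad z\to\infty,
\qquad \big|\arg\big((\kappa_2-\kappa_1)z\big)\big|<\frac{3\pi}{2}.
\end{equation}
The constants $\varrho$, $c_i$ are found by substitution. The expansion is uniform in closed subsectors and can be differentiated.

If the coefficients depend holomorphically on parameters, so does this solution. Indeed, on a fixed ray with $\RE((\kappa_2-\kappa_1)z)>0$, the function $e^{-\kappa_1z}z^{-\varrho}y$ solves a Volterra equation whose kernel is $O(|\zeta|^{-2})$ in the integration variable $\zeta$. Its iterations converge locally uniformly in the parameters.

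\begin{proof}[Proof of Lemma~\ref{lmAng}]
We work in the subspace of $L_2(\mathbb{S}^2)$ formed by the functions $e^{\iu m\varphi}S(\theta)$. Both angular operators are holomorphic families with a fixed domain and compact resolvent, and they are self-adjoint for real parameters. Their eigenvalues are then simple, because only one solution of the ordinary differential equation is bounded at a pole of the sphere. The eigenfunctions are smooth by ellipticity. Part (i) now follows from analytic perturbation theory \cite[Ch.~VII]{Ka}.

In part (ii) we substitute $\beta=-\mu/b$. Then
\begin{equation}\label{tau}
\frac{\mu^2}{\beta^2}=b^2,\qquad -\frac{\sigma}{\beta}=\tau:=sb+\frac{a\mu(m-a\mu s)}{b},\qquad \tq=1-\frac{a^2\mu^2}{b^2}\cos^2\theta .
\end{equation}
These expressions are regular also at $\mu=0$. Let $s=1$ and $b_0:=m-a\mu$. By assumption $b_0>a\mu$, so $0<\tq\leqslant1$ for real $b$ near $b_0$.

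Take $Y_0=e^{\iu m\varphi}\sin^m\theta$; this explicit threshold solution appears in \cite{Do18}. Since $-\D_{\mathbb{S}^2}Y_0=m(m+1)Y_0$ and $\nabla\tq\cdot\nabla Y_0=2m(1-\tq)Y_0$, we find
\begin{equation*}
\tq\,\mathcal{T}Y_0=\Big(b_0^2-b^2-(\tau-m)\frac{2-\tq}{\tq}\Big)Y_0 .
\end{equation*}
At $b=b_0$ we have $\tau=m$, so the bracket vanishes. Its derivative in $b$ at this point is
\begin{equation*}
-2b_0-\Big(1-\frac{a\mu}{b_0}\Big)\frac{2-\tq}{\tq}<0 .
\end{equation*}
Hence $\mathcal{T}$ has a simple eigenvalue that vanishes at $b=b_0$, $s=1$, and its derivative in $b$, equal to $(\partial_b\mathcal{T}\,Y_0,Y_0)/\|Y_0\|^2$, is negative. The implicit function theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmHor}]
The equation for $H=e^{\iu\Theta}R$ is
\begin{equation}\label{eqH}
q(pH')'-2\iu KH'-\big(\iu q(K/q)'+\mu^2r^2+U\big)H=0 .
\end{equation}

Let $a<M$. Then $r_+$ is a regular singular point with exponents $0$ and $2\iu K_+/d$. The second exponent is close to the imaginary axis, so it is not a positive integer. The Frobenius series gives a solution with $H(r_+)=1$, holomorphic in $r$ near $r_+$ and in the parameters. If $\IM\om>0$, the second exponent has negative real part, and the other solutions are unbounded.

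Let $a=M$. In the variable $z=(r-M)^{-1}$, equation (\ref{eqH}) becomes
\begin{equation*}
H_{zz}+\big(2\iu K_++O(z^{-1})\big)H_z+O(z^{-2})H=0 .
\end{equation*}
By (\ref{nondeg}), $K_+$ is close to a non-zero real number. The same is true for $(\mu,s)$ near $(0,1)$ if $m\geqslant1$. We take the solution (\ref{irr}) with $\kappa_1=\varrho=0$ and $\kappa_2=-2\iu K_+$, choosing $\arg\kappa_2$ close to $\pm\pi/2$. Its sector contains the ray $z>0$, and so $H$ is smooth up to $r=M$. If $\IM\om>0$, then $\RE\kappa_2>0$ and the other solutions are unbounded. We note for later use that for real $K_+<0$ the sector contains the directions $0\leqslant\arg(r-M)\leqslant\pi$, and for real $K_+>0$ it contains the directions $-\pi\leqslant\arg(r-M)\leqslant0$.

Finally, for real $\om$ and real $r$,
\begin{equation}\label{fluxH2}
J[R_H]=e^{2\IM\Theta}\Big(p\IM(\overline{H}H')-\frac{K}{q}|H|^2\Big).
\end{equation}
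For $r>r_+$ the function $\Theta$ is real, and the limit $r\to r_+$ gives (\ref{fluxH}).
\end{proof}

\begin{lemma}\label{lmApp}
For real $\om$, all solutions of (\ref{rad}) continue holomorphically to each of the half-planes $\pm\IM r>0$.
\end{lemma}

\begin{proof}
Only the vector case needs a proof. There the non-real singular points are the zeros $r_*=\pm\iu/\beta$ of $q$. With $\xi=r-r_*$, the equation reads
\begin{equation*}
R''+\Big(-\frac1\xi+e_1+O(\xi)\Big)R'+\Big(\frac{e_2}{\xi}+e_3+O(\xi)\Big)R=0,
\end{equation*}
where, with all functions evaluated at $r_*$,
\begin{equation*}
e_1=\frac{\D'}{\D}-\frac{1}{2r_*},\qquad e_2=\frac{\sigma}{\beta^3r_*\D},\qquad
e_3=\frac{K^2}{\D^2}-\frac{\sigma}{\beta\D}-e_2\Big(\frac{\D'}{\D}+\frac{1}{2r_*}\Big).
\end{equation*}
The exponents are $0$ and $2$, and there is no logarithm if $e_2(e_1+e_2)+e_3=0$. Since $r_*^2=-\beta^{-2}$ and $K(r_*)=-\sigma/\beta^2$, we have $e_2^2=-K^2/\D^2$ and $e_2/r_*=-\sigma/(\beta\D)$. These two identities give the required one.
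\end{proof}

\begin{lemma}\label{lmCmp}
Let $c,T>0$, and let $Q_1$, $Q_2$ be bounded continuous functions on $[T,\infty)$ with $\RE Q_i(t)\geqslant c/t$. Let $y_i$ be non-zero solutions of $y_i''=Q_iy_i$ such that $y_i,y_i'\to0$ at infinity. Then $y_i(T)\neq0$ and
\begin{equation*}
\Big|\frac{y_1'(T)}{y_1(T)}-\frac{y_2'(T)}{y_2(T)}\Big|\leqslant C\sup|Q_1-Q_2|,
\end{equation*}
where $C$ depends only on $c$ and $T$.
\end{lemma}

\begin{proof}
We have $(|y_i|^2)''\geqslant 2ct^{-1}|y_i|^2$. Let $\phi(t):=\sqrt{t}\,\mathsf{K}_1(\sqrt{8ct})$, where $\mathsf{K}_1$ is the Macdonald function. It is a positive, decaying and integrable solution of $\phi''=2ct^{-1}\phi$. By the maximum principle,
\begin{equation*}
|y_i(t)|^2\leqslant|y_i(T)|^2\frac{\phi(t)}{\phi(T)}.
\end{equation*}
In particular $y_i(T)\ne0$, and we may assume $y_i(T)=1$. The claim then follows from the identity $y_2'(T)-y_1'(T)=\int_T^\infty(Q_1-Q_2)y_1y_2\di t$.
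\end{proof}

\subsection{Two continuations of the solution decaying at minus infinity}\label{s42}

Choose $r_0$ so large that all zeros of $q\D$ lie in the disc $|r|<r_0/2$. Outside this disc $p^{1/2}$ is single-valued. We take the branch that is positive for $r>r_0$ and real $\om$; it is then real for $r<-r_0$. The function $u=p^{1/2}R$ satisfies
\begin{equation}\label{norm}
u''=\Big(\frac{(p^{1/2})''}{p^{1/2}}+\frac{\mu^2r^2+U}{\D}-\frac{K^2}{\D^2}\Big)u=:\Big(k^2-\frac{2Z}{r}+w(r,\om)\Big)u .
\end{equation}
Since $K/\D=\om+(2M\om r-am)/\D$, the function $r^2w$ is bounded and holomorphic for $|r|\geqslant r_0$ and $\om$ near $\mu$.

We write $u_H:=p^{1/2}R_H$ and $W(u_1,u_2):=u_1u_2'-u_1'u_2$. For real $\om$ and $r>r_0$ the flux of $R$ equals $\IM(\overline{u}u')$, and we denote it also by $J[u]$.

Let $\RE k>0$ and $x:=-r$. By (\ref{irr}), equation (\ref{norm}) has a solution $v$, holomorphic in $\om$, such that
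\begin{equation*}
v\sim e^{-kx}x^{-\nu},\qquad x\to\infty,\qquad |\arg x|\leqslant\pi .
\end{equation*}
For $r>r_0$ let $f_\pm(r)$ be the value of $v$ at $x=e^{\mp\iu\pi}r$. Thus $f_+$ and $f_-$ are the continuations of $v$ through the upper and the lower half of the $r$-plane.

\begin{lemma}\label{lmQ}
Let $\RE k>0$, $W(f_+,f_-)\ne0$ and $W(u_H,f_-)\neq0$. Then $R_H$ decays exponentially if and only if
\begin{equation}\label{Gamma}
e^{2\pi\iu\nu}=\Gamma(\om):=\frac{W(u_H,f_+)}{W(u_H,f_-)} .
\end{equation}
If $\om$ is real, then
\begin{equation}\label{unit}
1-|\Gamma|^2=\frac{4J[f_+]\,J[u_H]}{|W(u_H,f_-)|^2}.
\end{equation}
\end{lemma}

\begin{proof}
As $r\to+\infty$ we have $f_\pm\sim e^{\pm\iu\pi\nu}e^{kr}r^{-\nu}$. The decaying solutions are the multiples of a solution $u_\infty\sim e^{-kr}r^\nu$, and $W(u_\infty,f_\pm)=2ke^{\pm\iu\pi\nu}$. Hence $e^{-\iu\pi\nu}f_+-e^{\iu\pi\nu}f_-$ is a multiple of $u_\infty$. It is non-zero because $f_+$ and $f_-$ are independent. Its Wronskian with $u_H$ vanishes exactly when (\ref{Gamma}) holds.

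For real $\om$ the solution $v$ is real for $x>0$, and so $f_-=\overline{f_+}$. Write $u_H=c_+f_++c_-f_-$. Then
\begin{equation*}
J[u_H]=(|c_+|^2-|c_-|^2)J[f_+],\qquad |W(u_H,f_\mp)|=2|c_\pm|\,|J[f_+]| .
\end{equation*}
These identities give (\ref{unit}).
\end{proof}

At the threshold $\om=\mu$ we have $k=0$ and $Z=Z_0:=M\mu^2$. The substitution $x=z^2$, $u=z^{1/2}y$ turns (\ref{norm}) into $y_{zz}=(8Z_0+O(z^{-2}))y$. By (\ref{irr}) there is a solution
\begin{equation*}
v^0\sim x^{1/4}e^{-\sqrt{8Z_0x}},\qquad x\to\infty,\qquad|\arg x|\leqslant\pi,
\end{equation*}
which is real for $x>0$. Its continuations $f^0_\pm$, defined as above, satisfy
\begin{equation}\label{f0}
f_-^0=\overline{f_+^0},\qquad f_+^0\sim e^{-\iu\pi/4}r^{1/4}e^{\iu\sqrt{8Z_0r}},\qquad J[f_\pm^0]=\pm\sqrt{2Z_0}.
\end{equation}
In particular, $f_+^0$ and $f_-^0$ are linearly independent.

\begin{lemma}\label{lmLim}
There are $T>r_0$ and numbers $N(\om)\ne0$ such that the Cauchy data at $r=T$ of $N(\om)f_\pm$ and of $f_\pm^0$ differ by $O(|\om-\mu|)$, uniformly in $\om\in\mathcal{D}$.
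\end{lemma}

\begin{proof}
Let $\vartheta:=-\frac34\arg k$, so that $|\vartheta|<3\pi/8$. On the ray $x=e^{\iu\vartheta}t$, $t>0$, both $v$ and $v^0$ decay together with their derivatives. As functions of $t$ they solve $y''=Q_\om y$ and $y''=Q_\mu y$, where, with the same $\vartheta$ in both cases,
\begin{equation*}
Q_\om(t):=k^2e^{2\iu\vartheta}+\frac{2Ze^{\iu\vartheta}}{t}+e^{2\iu\vartheta}w(-e^{\iu\vartheta}t,\om).
\end{equation*}
The first term has argument $\frac12\arg k$, and $2\cos(3\pi/8)>3/4$. Hence, for small $\e_0$ and a large $T$ independent of $\om$, the real parts of $Q_\om$ and $Q_\mu$ are at least $Z_0/(2t)$ for $t\geqslant T$. Also $\sup|Q_\om-Q_\mu|=O(|\om-\mu|)$.

Let $N(\om)$ be the value of $v^0/v$ at $x=e^{\iu\vartheta}T$. By Lemma~\ref{lmCmp} it is finite and non-zero, and the Cauchy data of $Nv$ and $v^0$ at this point differ by $O(|\om-\mu|)$. We transport these data along the circle $|x|=T$. The coefficients of the two equations differ there by $O(|\om-\mu|)$, and the lemma follows.
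\end{proof}

\subsection{Non-degeneracy at the threshold}

\begin{lemma}\label{lmND}
At $\om=\mu$ we have $W(u_H,f_+^0)\ne0$ and $W(u_H,f_-^0)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $W(u_H,f_+^0)=0$. By Lemma~\ref{lmApp}, the solution $R:=p^{-1/2}f_+^0$ extends to the closed upper half-plane without the points $r_\pm$. It is real for $r<-r_0$, and therefore on the whole interval $(-\infty,r_-)$. On $(r_+,\infty)$ it is a non-zero multiple of $R_H$, and its flux is positive by (\ref{f0}). So $K_+<0$ by (\ref{fluxH}).

We pass above the point $r_+$. If $a<M$, the function $H$ is holomorphic at $r_+$. If $a=M$, its expansion is valid for $0\leqslant\arg(r-M)\leqslant\pi$, because $K_+<0$. In both cases $H\to1$ and $H'$ stays bounded as $r\to r_+-0$. The function $\IM\Theta$ is constant on a left neighbourhood of $r_+$. By (\ref{fluxH2}),
\begin{equation}\label{pos}
J[R]>0\quad\text{immediately to the left of } r_+ .
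\end{equation}
If $a=M$, this is a contradiction, since $R$ is real there.

Let $a<M$. We compute the flux on $(r_-,r_+)$ from the other end. The point $r_-$ is a regular singular point with exponents $\pm\iu\eta$, where $\eta:=|K(r_-)|/d$. Moreover, $p'(r_-)=-d/q(r_-)<0$. When we pass above $r_-$ from left to right, $r_--r$ becomes $e^{-\iu\pi}(r-r_-)$.

Suppose that $\eta>0$. To the left of $r_-$ we have $R=2\RE\big(c\,(r_--r)^{\iu\eta}h(r)\big)$, where $c\in\mathbb{C}$ and $h$ is holomorphic with $h(r_-)=1$. To the right of $r_-$ this gives
\begin{equation*}
R=ce^{\pi\eta}R_1+\overline{c}e^{-\pi\eta}\overline{R_1},\qquad R_1:=(r-r_-)^{\iu\eta}h(r).
\end{equation*}
Since $J[R_1]=\eta p'(r_-)$, we obtain $J[R]=2|c|^2\eta p'(r_-)\sinh2\pi\eta\leqslant0$.

Suppose that $\eta=0$. To the left of $r_-$ we have $R=h_1+c\,h\ln(r_--r)$, where $c\in\mathbb{R}$, the functions $h$ and $h_1$ are analytic and real, and $h(r_-)=1$. To the right, $\RE R=h_1+c\,h\ln(r-r_-)$ and $\IM R=-\pi c\,h$. Hence $J[R]=\pi c^2p'(r_-)\leqslant0$.

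In both cases we contradict (\ref{pos}). For $f_-^0$ we repeat the argument in the lower half-plane. Then $K_+>0$, the flux to the left of $r_+$ is negative, and the computation at $r_-$ shows that it is non-negative.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

The Cauchy data of $u_H$ at $r=T$ are holomorphic in $\om$ near $\mu$. By Lemmata~\ref{lmLim} and~\ref{lmND} and by (\ref{f0}), the assumptions of Lemma~\ref{lmQ} hold in $\mathcal{D}$ if $\e_0$ is small. The function $\Gamma$ is holomorphic in $\mathcal{D}$. The factor $N(\om)$ cancels in (\ref{Gamma}), and therefore
\begin{equation*}
\Gamma(\om)=\Gamma_0+O(|\om-\mu|),\qquad \Gamma_0:=\frac{W(u_H,f_+^0)}{W(u_H,f_-^0)}\bigg|_{\om=\mu}\ne0 .
\end{equation*}
Choose $\delta_0$ with $e^{2\pi\iu\delta_0}=\Gamma_0$ and put $\delta:=\delta_0+(2\pi\iu)^{-1}\ln(\Gamma/\Gamma_0)$, with the principal branch of the logarithm. Then (\ref{Gamma}) is equivalent to (\ref{quant}).

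We have $|\Gamma|=e^{-2\pi\IM\delta}$. For real $\om\in\mathcal{D}$, Lemma~\ref{lmLim} and (\ref{f0}) give $J[f_+]>0$. The second relation in (\ref{sign}) now follows from (\ref{unit}) and (\ref{fluxH}). The proof of (\ref{unit}) applies equally to $\Gamma_0$ and $f_\pm^0$, and this gives the first relation. \qed

\section{Emerging eigenvalues and resonances}\label{s5}

We take $\nu$ as the spectral parameter. Solving $\nu k=M(\mu^2-2k^2)$ for small $k/\mu$, we get
\begin{equation}\label{param}
k=\frac{2M\mu^2}{\nu\big(1+\sqrt{1+8\alpha^2\nu^{-2}}\big)},\qquad
\om=\mu\,\mathcal{E}(\alpha^2\nu^{-2}),\qquad \mathcal{E}(z)=1-\frac z2+O(z^2).
\end{equation}
The function $\mathcal{E}$ is independent of all parameters, holomorphic near zero and real for real $z$. For small $\alpha/\nu$ the condition $\RE k>0$ is equivalent to $\RE\nu>0$, and then
\begin{equation}\label{sgn}
\sgn\IM\om=\sgn\IM(-\nu^{-2})=\sgn\IM\nu .
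\end{equation}
From now on we regard $\delta$ as a function of $\nu$.

\subsection{Proof of Theorem~\ref{th2}}

By Theorem~\ref{th1}, $\delta(\nu)=\delta_0+O(|\nu|^{-2})$ for large $\nu$ with $\RE\nu>0$. Let $n$ be large. By Rouch\'e's theorem, the equation $\nu-\delta(\nu)=n$ has exactly one root $\nu_n$ in the disc $|\nu-n-\delta_0|<1/4$. The equation itself gives
\begin{equation*}
\nu_n=n+\delta_0+O(n^{-2}).
\end{equation*}
Conversely, let $\nu$ be a large root of (\ref{quant}) with $\RE\nu>0$. Then the integer $n=\nu-\delta(\nu)$ is large and positive, and $\nu$ lies in the above disc. Substituting $\nu_n$ into (\ref{param}), we obtain (\ref{asym}). \qed

\subsection{Proof of Theorem~\ref{th3}}

By Cauchy's estimate, $\delta'=O(n^{-2})$ on the segment joining $\RE\nu_n$ and $\nu_n$. Hence
\begin{equation}\label{im}
\IM\nu_n=\IM\delta(\nu_n)=\IM\delta(\RE\nu_n)+o(1)\IM\nu_n .
\end{equation}
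The point $\RE\nu_n$ corresponds to a real frequency $\om_n'<\mu$, and $\om_n'\to\mu$. By (\ref{sgn}), (\ref{im}) and (\ref{sign}), for large $n$ we have
\begin{equation*}
\sgn\IM\om_n=\sgn(m\Om-\om_n').
\end{equation*}
This proves the first statement.

Now let $m>\mu/\Om$. Then (\ref{nondeg}) holds, and we may use any scalar family $(\ell,m)$. Since $2a\Om=r_-/M\leqslant1$, we also have $m>2a\mu$, so the vector family $m$ is defined. Each of these families has infinitely many unstable eigenvalues, and modes with distinct frequencies are linearly independent. \qed

\section{Growth rates of light fields}\label{s6}

In this section we prove Theorem~\ref{th4}. We put $\e:=M\mu^2$, $\rho:=\e r$, and define $\om$ by (\ref{param}) for $\nu$ in the half-strip
\begin{equation*}
\Pi:=\big\{\nu:\ \RE\nu>l+\tfrac12,\ |\IM\nu|<\tfrac14\big\}.
\end{equation*}
Uniformly in $\Pi$ we have
\begin{equation*}
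s=1+O(\mu^2),\qquad k=\e\nu^{-1}\big(1+O(\mu^2)\big),\qquad Z=\e\big(1+O(\mu^2)\big).
\end{equation*}
For small $\mu$, Lemmata~\ref{lmAng} and~\ref{lmHor} therefore apply, and $\RE k^2>0$. In the vector case $\beta=-\frac{\mu}{m}(1+O(\mu))$. By Lemma~\ref{lmAng} and (\ref{tau}), for both fields
\begin{equation}\label{U}
U=j^2+j\,\frac{2-q}{q}+O(\mu)
\end{equation}
uniformly on the set $|q|\geqslant1/2$, which contains the real axis.

To obtain statements uniform in $\Pi$, it is enough to consider arbitrary sequences $\mu\to0$, $\nu\in\Pi$, along which $1/\nu$ has a limit $\gamma$, possibly zero. The limits in the next two subsections are taken along such a sequence.

\subsection{Far zone}

Fix $\rho_0>0$ and let $|\rho|\geqslant\rho_0$. In the vector case $|\beta r|\to\infty$ uniformly, so this region lies outside the disc excluded in Section~\ref{s42}. For both fields $U\to l(l+1)$ and $r^2(p^{1/2})''/p^{1/2}\to0$ uniformly. Moreover, for $|r|\geqslant4M$,
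\begin{equation}\label{tail}
\frac{\mu^2r^2}{\D}-\frac{K^2}{\D^2}=k^2-\frac{2Z}{r}+O\big(\mu|r|^{-2}+|r|^{-4}\big).
\end{equation}
Hence, in the variable $\rho$, equation (\ref{norm}) has the coefficient
\begin{equation*}
\frac{k^2}{\e^2}-\frac{2Z}{\e\rho}+\frac{l(l+1)+o(1)}{\rho^2}.
\end{equation*}
This converges uniformly for $|\rho|\geqslant\rho_0$ to the coefficient of the Coulomb equation
\begin{equation}\label{coul}
u_{\rho\rho}=\Big(\gamma^2-\frac2\rho+\frac{l(l+1)}{\rho^2}\Big)u .
\end{equation}

Let $F(\rho)=\rho^{l+1}(1+O(\rho))$ be the entire solution of (\ref{coul}), and let now $x:=-\rho$. The solution decaying as $x\to+\infty$ is
\begin{equation*}
x^{l+1}e^{-\gamma x}\,\mathsf{U}(l+1+\gamma^{-1},2l+2,2\gamma x)\quad\text{if }\gamma\ne0,
\qquad \sqrt{x}\,\mathsf{K}_{2l+1}(\sqrt{8x})\quad\text{if }\gamma=0,
\end{equation*}
where $\mathsf{U}$ is Tricomi's function. By the series \cite[13.2.9, 10.31.1]{NIST}, a multiple of this solution has the form
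\begin{equation*}
G(x)=x^{-l}E(x)+(-1)^{l+1}c(\gamma)F(-x)\ln x,\qquad
c(\gamma):=\frac{2^{2l+1}}{(2l)!\,(2l+1)!}\prod_{i=1}^l(1-i^2\gamma^2),
\end{equation*}
where $E$ is entire and $E(0)=1$. Since $|\gamma|\leqslant(l+\frac12)^{-1}$, we have $c(\gamma)\ne0$. The two continuations of $G$ to $\rho>0$ are
\begin{equation*}
G_\pm(\rho)=(-1)^l\big(\rho^{-l}E(-\rho)-c(\gamma)F(\rho)\ln\rho\pm\iu\pi c(\gamma)F(\rho)\big).
\end{equation*}
Computing Wronskians and fluxes with respect to $\rho$, we find
\begin{equation}\label{Wc}
\begin{gathered}
W(F,G_\pm)=(-1)^{l+1}(2l+1),\qquad W(G_+,G_-)=-2\pi\iu(2l+1)c(\gamma),\\
J[G_+]=\pi(2l+1)c(\gamma)\quad\text{for real }\gamma .
\end{gathered}
\end{equation}

On the ray $x\geqslant1$, the real parts of the coefficients of both equations are at least $1/x$. We apply Lemma~\ref{lmCmp} and transport the Cauchy data along the circle $|\rho|=1$. It follows that, after multiplication by a common non-zero constant, $f_\pm(\rho/\e)$ converge to $G_\pm(\rho)$ together with their derivatives in $\rho$.

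\subsection{Near zone}

At $\mu=0$, $s=1$, equation (\ref{eqH}) becomes
\begin{equation*}
(\D H')'+2\iu amH'-j(j+1)H=0 .
\end{equation*}
It has the polynomial solution $H=\sum_{i=0}^jh_i(r-r_+)^i$, where $h_0=1$ and
\begin{equation*}
(i+1)\big((i+1)d+2\iu am\big)h_{i+1}=(j-i)(j+i+1)h_i .
\end{equation*}
By the uniqueness of the Frobenius solution and of the solution (\ref{irr}), this is the function $H$ of Lemma~\ref{lmHor}.

Let $y:=r^{-j}R_H$. Then $y\to y_0$ in $C^1$ on compact subsets of $(r_+,\infty)$, where $y_0$ corresponds to the above polynomial. At $\mu=0$ the function $\Theta$ is real on $(r_+,\infty)$ and holomorphic at infinity. Hence $y_0$ is holomorphic at infinity, and $C_*:=y_0(\infty)$ satisfies
\begin{equation}\label{C}
|C_*|^{-2}=|h_j|^{-2}=\Big(\frac{j!}{(2j)!}\Big)^2(2M)^{2j}\prod_{i=1}^j\big(i^2(1-\chi^2)+m^2\chi^2\big).
\end{equation}

We now follow $y$ across the long interval $4M\leqslant r\leqslant1/\e$. With $P:=r^{2j}p$, equation (\ref{rad}) becomes
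\begin{equation*}
(Py')'=\frac{PV}{\D}\,y,\qquad V:=\mu^2r^2-\frac{K^2}{\D}+U-qr^{-j}\big(p\,(r^j)'\big)' .
\end{equation*}
Since $rq'=2(q-1)$, we have
\begin{equation*}
qr^{-j}\big(p\,(r^j)'\big)'=j^2+j\,\frac{2-q}{q}+O(r^{-1}).
\end{equation*}
By (\ref{U}) and (\ref{tail}), $V=O(\mu+r^{-1}+\e r)$ on this interval.

The modulus $|p|$ is comparable with the increasing function $r^2/(1+|\beta|^2r^2)$, where $\beta=0$ in the scalar case. As $j\geqslant1$, it follows that $|P(t)/P(r)|\leqslant C(t/r)^2$ for $4M\leqslant t\leqslant r$. Integrating the equation from a point $r_1\geqslant4M$, we get
\begin{equation*}
|y'(r)|\leqslant \frac{C}{r^2}\Big(r_1^2|y'(r_1)|+\int_{r_1}^r|Vy|\di t\Big).
\end{equation*}
One more integration gives
\begin{equation}\label{volt}
|y(r)-y(r_1)|+r|y'(r)|\leqslant Cr_1|y'(r_1)|+C\int_{r_1}^r|Vy|\frac{\mathrm{d}t}{t}.
\end{equation}
For $0<\rho\leqslant1$ we also have
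\begin{equation}\label{intV}
\int_{r_1}^{\rho/\e}|V|\frac{\mathrm{d}t}{t}\leqslant C\big(\rho+\mu|\ln\e|+r_1^{-1}\big).
\end{equation}
The constants are independent of $\mu$, $\nu$, $\rho$ and $r_1$. Taking $r_1=4M$ and applying Gronwall's inequality, we see that $y$ and $ry'$ are uniformly bounded on $[4M,1/\e]$.

Put $\varkappa:=1$ in the scalar case and $\varkappa:=m/\mu$ in the vector case. For fixed $\rho>0$,
\begin{equation*}
p^{1/2}r^j=\varkappa\,\e^{-l-1}\rho^{l+1}\big(1+o(1)\big),
\end{equation*}
and this relation can be differentiated in $\rho$. Hence the functions $\varkappa^{-1}\e^{l+1}u_H(\rho/\e)$ have bounded Cauchy data at $\rho=1$. Along a subsequence they converge to a solution $\tilde F$ of (\ref{coul}).

In (\ref{volt}) we put $r=\rho/\e$ and use (\ref{intV}). Letting first $\mu\to0$ and then $r_1\to\infty$, we obtain $|\rho^{-l-1}\tilde F(\rho)-C_*|\leqslant C\rho$. Thus $\tilde F=C_*F$ for every convergent subsequence, and so
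\begin{equation}\label{uH}
\varkappa^{-1}\e^{l+1}u_H(\rho/\e)\to C_*F(\rho)
\end{equation}
together with the derivative in $\rho$.

\subsection{Proof of Theorem~\ref{th4}}

By (\ref{Wc}) and (\ref{uH}), for small $\mu$ the assumptions of Lemma~\ref{lmQ} hold in the whole of $\Pi$, and $\Gamma\to1$ uniformly there. Hence $\delta:=(2\pi\iu)^{-1}\ln\Gamma$ is holomorphic in $\Pi$ and tends to zero uniformly.

For real $\nu$ we evaluate (\ref{unit}). Its right-hand side does not change when $f_\pm$ are multiplied by a common constant. With the normalization of the far zone, and with derivatives again taken in $r$, relations (\ref{Wc}), (\ref{fluxH}) and (\ref{uH}) give
\begin{equation*}
J[f_+]\sim\pi(2l+1)c(\nu^{-1})\,\e,\qquad J[u_H]\sim am,\qquad
|W(u_H,f_-)|\sim(2l+1)\varkappa|C_*|\,\e^{-l}.
\end{equation*}
Since $1-|\Gamma|^2=4\pi(1+o(1))\IM\delta$, we conclude that
\begin{equation}\label{imd}
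\IM\delta(\nu)=\frac{am\,c(\nu^{-1})\,\e^{2l+1}}{(2l+1)\varkappa^2|C_*|^2}\big(1+o(1)\big)
\end{equation}
uniformly in real $\nu\in\Pi$.

Let $n\geqslant l+1$. By Rouch\'e's theorem, the equation $\nu-\delta(\nu)=n$ has a root $\nu_n=n+o(1)$ in the disc $|\nu-n|<1/8$. By Lemma~\ref{lmQ}, the corresponding solution $R_H$ decays exponentially. Cauchy's estimate gives $\delta'=o(1)$ in this disc, so (\ref{im}) holds uniformly in $n$. Therefore $\IM\nu_n$ is given by the right-hand side of (\ref{imd}) with $\nu=n$.

Formula (\ref{param}) yields (\ref{light1}). It also shows that $\mathrm{d}\om/\mathrm{d}\nu=\mu\alpha^2n^{-3}(1+o(1))$ on the segment joining $\RE\nu_n$ and $\nu_n$. Since $\om$ is real at $\RE\nu_n$,
\begin{equation*}
\IM\om=\frac{\mu\alpha^2}{n^3}\,\IM\nu_n\,\big(1+o(1)\big)>0 ,
\end{equation*}
and the mode is growing. Finally, we insert (\ref{imd}) and (\ref{C}) and use the identities
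\begin{equation*}
\prod_{i=1}^l\Big(1-\frac{i^2}{n^2}\Big)=\frac{(n+l)!}{(n-l-1)!\,n^{2l+1}},\qquad
\frac{a\,\e^{2l+1}M^{2j}(j!)^2}{\varkappa^2}=\chi\,\alpha^{2l+2j+2}(l!)^2 .
\end{equation*}
This gives (\ref{light2}). \qed

\end{document}
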